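\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\GC}{\mathcal G}
\newcommand{\acd}{\mathsf{acd}}
\newcommand{\bC}{\mathbf C}
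\newcommand{\bO}{\mathbf O}
\newcommand{\bN}{\mathbf N}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Al}{\mathsf A}
\newcommand{\Sy}{\mathsf S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strongly real characters and the It\^o--Michler theorem]
{Strongly real characters, average degrees,\\ and the It\^o--Michler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hung and Tiep strengthened the It\^o--Michler theorem using the average degree of the irreducible characters that are linear or have degree divisible by a prime $p$. They asked whether real-valued, or even strongly real, characters suffice for their solvability criterion. We prove that they do. If $p$ is odd and the strongly real average is less than $(p+1)/2$, then $\bO^{p'}(G)$ is solvable, and $\bO^{2'}(G)$ has a normal Sylow $p$-subgroup whose derived subgroup is central in $\bO^{2'}(G)$. The bound is sharp. When $\bO^{p'}(G)$ is not solvable, the same average grows at least exponentially with the number of non-abelian composition factors of $G$. The main ingredient is the strongly real extension theorem for simple groups that Hung and Tiep left open.
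\end{abstract}

\maketitle

\section{Introduction}

By the It\^o--Michler theorem \cite{Ito,Michler}, a finite group $G$ has a normal abelian Sylow $p$-subgroup precisely when the prime $p$ divides the degree of no $\chi\in\Irr(G)$. Two ways of weakening the condition on degrees are relevant here.

The first is to test fewer characters. A character is \emph{strongly real} if it is afforded by a representation over $\RR$. If all real-valued irreducible characters have odd degree, then $G$ has a normal Sylow $2$-subgroup \cite{DNT}, and the strongly real ones are enough \cite{MaT}; see \cite{DTZ} for a recent refinement. For odd $p$, Tiep \cite{Tiep} proved that $\bO^{p'}(G)$ is solvable if all strongly real irreducible characters have $p'$-degree. Here $\bO^{p'}(G)$ is the smallest normal subgroup of $p'$-index. Isaacs and Navarro \cite{IN} then showed that, if all real-valued irreducible characters have $p'$-degree, $K=\bO^{2'}(G)$ has a normal Sylow $p$-subgroup $Q$, and $Q'\leq\bZ(K)$. One has to pass to $K$, because a group of odd order has no non-principal real irreducible character.

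The second way, due to Hung and Tiep \cite{HT1,HT2}, is to allow degrees divisible by $p$ and to bound an average. Let $\acd_p(G)$ be the average degree of the characters in
\[
\Irr_p(G):=\{\chi\in\Irr(G)\mid \chi(1)=1\text{ or }p\mid\chi(1)\}.
\]
As in \cite{HT1}, let $\acd_{p,\RR}(G)$ and $\acd_{p,+}(G)$ be the average degrees of the real-valued and of the strongly real members of this set. Throughout, $\star$ stands for either of the symbols $\RR$ and $+$.

It is shown in \cite{HT2} that $\bO^{p'}(G)$ is solvable if $p\geq5$ and $\acd_p(G)<(p+1)/2$, or if $p=3$ and $\acd_3(G)<7/3$. That paper asks whether $\acd_p$ can be replaced by $\acd_{p,\star}$, which would join the two lines of work. Results of this kind for $p=2$ are in \cite{HT1}. Our main theorem gives a positive answer for all odd primes, with no loss in the constants, and it also describes the Sylow subgroups.

\begin{MainTheorem}\label{thmA}
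Let $p$ be an odd prime, and let $G$ be a finite group with
\[
\acd_{p,\star}(G)<\frac{p+1}{2}.
\]
Then the following hold.
\begin{enumerate}[\rm(i)]
\item $\bO^{p'}(G)$ is solvable.
\item $K:=\bO^{2'}(G)$ has a normal Sylow $p$-subgroup $Q$.
\item $Q'\leq\bZ(K)$.
\end{enumerate}
For $p=3$, conclusion {\rm(i)} holds whenever $\acd_{3,\star}(G)<7/3$.
\end{MainTheorem}

These bounds are sharp. The group $\PGL_2(p)$ has $\acd_{p,\star}=(p+1)/2$, and it violates (ii) for all odd $p$ and (i) for $p\geq5$. Also $\acd_{3,\star}(\Al_5)=7/3$.

Parts (ii) and (iii) have no counterpart of this strength for $\acd_p$. The sharp bound on $\acd_p(G)$ that forces a normal Sylow $p$-subgroup is less than $2$ \cite{HT2}, whereas ours grows linearly with $p$. Moreover, for groups generated by $2$-elements we obtain an exact characterization.

\begin{MainCorollary}\label{corB}
Let $p$ be an odd prime, let $G=\bO^{2'}(G)$, and let $P$ be a Sylow $p$-subgroup of $G$. The following are equivalent.
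\begin{enumerate}[\rm(i)]
\item $\acd_{p,\star}(G)<(p+1)/2$.
\item Every real-valued $\chi\in\Irr(G)$ has degree coprime to $p$.
\item $P\unlhd G$ and $P'\leq\bZ(G)$.
\end{enumerate}
In particular, $\acd_{p,\star}(G)$ is either $1$ or at least $(p+1)/2$.
\end{MainCorollary}

A second question in \cite{HT2} is whether the average degree bounds the number of non-abelian composition factors of order divisible by $p$. We answer this for the real and strongly real averages. For a non-abelian simple group $S$, let $m(S)$ be the least $m$ such that $S$ embeds in $\PGL_m(\CC)$, and put $w(S):=\max\{2,\sqrt{m(S)}\}$.

\begin{MainTheorem}\label{thmC}
Let $p$ be any prime, and let $G$ be a finite group such that $\bO^{p'}(G)$ is not solvable. Let $S_1,\ldots,S_n$ be all the non-abelian composition factors of $G$, listed with multiplicity. Then
\[
w(S_1)\cdots w(S_n)\leq 2\,\acd_{p,\star}(G)-1.
\]
Hence $n\leq\log_2(2\,\acd_{p,\star}(G)-1)$, and the index of the solvable radical of $G$ is bounded in terms of $\acd_{p,\star}(G)$ alone.
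\end{MainTheorem}

Direct powers of a simple group show that the logarithm is the right order of growth. For the average of all irreducible degrees, Moret\'o \cite{Moreto} bounded the order of a group with trivial solvable radical.

The obstacle identified in \cite{HT2} was a strongly real version of the extension theorem for simple groups proved there. We establish this version using the classification of finite simple groups.

\begin{MainTheorem}\label{thmD}
Let $S$ be a non-abelian simple group and let $p$ be a prime divisor of $|S|$. Then some $\theta\in\Irr(S)$ of degree divisible by $p$ extends to a strongly real character of its inertia group $I_{\Aut(S)}(\theta)$.
\end{MainTheorem}

The case $p=2$ is \cite[Theorem 2.1]{HT1}. For groups of Lie type, the arguments in \cite{HT2} use a mixture of semisimple and unipotent characters. We use regular characters instead. The Gelfand--Graev character extends to a strongly real character of the full automorphism group, and this supplies the required extensions in all types and characteristics at once (Proposition~\ref{GG}). Theorem~\ref{thmC} needs one further tool, an involution on $\Irr(G)$ that is attached to a non-abelian chief factor and preserves Frobenius--Schur indicators (Proposition~\ref{swap}).

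\section{Preliminaries}

All groups are finite unless they are algebraic groups, and the notation follows \cite{Isaacs}. Fix a prime $p$. Let $G^2$ be the subgroup generated by the squares in $G$, so that $L:=\Irr(G/G^2)$ is the group of real linear characters. Let $X$ be the set of irreducible characters of degree divisible by $p$ that are real-valued (if $\star=\RR$) or strongly real (if $\star=+$). With $\Sigma:=\sum_{\chi\in X}\chi(1)$ we have
\[
\acd_{p,\star}(G)=\frac{|L|+\Sigma}{|L|+|X|}.
\]

Call $\chi\in\Irr(G)$ \emph{good} if it is strongly real, its degree is divisible by $p$, and its restriction to $G^2$ is multiplicity-free. A good character of a quotient of $G$ is a good character of $G$.

\begin{lemma}\label{count}
\begin{enumerate}[\rm(i)]
\item Let $\chi$ be good, let $\eta$ be an irreducible constituent of $\chi_{G^2}$, and put $t:=\chi(1)/\eta(1)$. Then the orbit $L\chi\subseteq X$ has $|L|/t$ elements. In particular, $\Sigma\geq\eta(1)|L|$.
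\item If $w\geq1$ and $\Sigma\geq w\max\{|L|,|X|\}$, then $\acd_{p,\star}(G)\geq(w+1)/2$.
\item If $p$ is odd and $G$ has a good character, then $\acd_{p,\star}(G)\geq(p+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\chi$ in $L$ has order $\sum_{\lambda\in L}[\lambda\chi,\chi]=[\chi_{G^2},\chi_{G^2}]=t$, and multiplication by $L$ preserves strong reality. This gives (i). In (ii) we have $2\Sigma\geq(w-1)|L|+(w+1)|X|$, which is equivalent to the assertion. In (iii), $t$ is a power of $2$, so $p\mid\eta(1)$ and (ii) applies with $w=p$.
\end{proof}

Our good characters come from the following observation.

\begin{lemma}\label{source}
Let $N\unlhd G$ with $N\leq G^2$, and suppose that $\mu\in\Irr(N)$ has an extension $\hat\mu$ to $I_G(\mu)$. Then $\hat\mu^G$ is irreducible, and its restriction to $G^2$ is multiplicity-free.
\end{lemma}

\begin{proof}
By the Clifford correspondence, $\hat\mu^G$ is irreducible and is already multiplicity-free on $N$.
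\end{proof}

The next two lemmas are essentially known; compare \cite[\S2]{NT}, \cite[Lemma~2.1]{MaT} and \cite[\S2]{HT1}.

\begin{lemma}\label{realext}
Let $N\unlhd G$, and let $\theta\in\Irr(N)$ be strongly real and $G$-invariant. Suppose either that $N$ is perfect and $\theta(1)$ is odd, or that $[G:N]$ is odd. Then $\theta$ has a strongly real extension to $G$.
\end{lemma}

\begin{proof}
Let $\Theta$ be a representation by real orthogonal matrices affording $\theta$. For $g\in G$ there is a real orthogonal matrix $A_g$, unique up to sign, with $A_g\Theta(x)A_g^{-1}=\Theta(gxg^{-1})$ for all $x\in N$. The pairs $(g,\pm A_g)$ form a group $\tilde G$, in which the pairs $(x,\Theta(x))$ form a normal copy of $N$. The quotient $\tilde G/N$ is a central extension of $G/N$ by $\{\pm1\}$. It splits, by the determinant in the first case and by the Schur--Zassenhaus theorem in the second. A complement gives the required representation.
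\end{proof}

Let $S$ be a non-abelian simple group. We call $\theta\in\Irr(S)$ \emph{$\RR$-extendible} if it has a strongly real extension to $I_{\Aut(S)}(\theta)$. Characters of indicator $-1$ have even degree, so Lemma~\ref{realext} shows that
\begin{equation}\label{odd}
\text{every real-valued $\theta\in\Irr(S)$ of odd degree is $\RR$-extendible.}
\end{equation}

\begin{lemma}\label{wreath}
Let $N=S^k\unlhd G$ and $\mu=\theta_1\times\cdots\times\theta_k\in\Irr(N)$. Suppose that each $\theta_i$ is $\RR$-extendible, and that any two of them are either equal or not $\Aut(S)$-conjugate. Then $\mu$ has a strongly real extension to $I_G(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ occurs $k_\theta$ times, and let the real module $V_\theta$ afford an extension of $\theta$ to $I_{\Aut(S)}(\theta)$. The inertia group of $\mu$ in $\Aut(S)\wr\Sy_k$ is $\prod_\theta I_{\Aut(S)}(\theta)\wr\Sy_{k_\theta}$, and it acts on $\bigotimes_\theta V_\theta^{\otimes k_\theta}$. Pull this module back to $I_G(\mu)$.
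\end{proof}

\begin{lemma}\label{oddindex}
If a normal subgroup $K$ of odd index in $G$ has a good character, then so does $G$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Irr(K)$ be good, and let $\hat\varphi$ be a strongly real extension to $I_G(\varphi)$, given by Lemma~\ref{realext}. Then $\chi:=\hat\varphi^G$ is irreducible and strongly real, $p\mid\chi(1)$, and $\chi_K$ is the sum of the distinct conjugates of $\varphi$. Each conjugate is multiplicity-free on $D:=K\cap G^2$, since $K^2\leq D$.

Suppose that $\varphi$ and $\varphi^g$ share a constituent on $D$. Then $\varphi^g=\lambda\varphi$ for some $\lambda\in\Irr(K/D)$. As $\lambda$ is $G$-invariant and $\lambda^2=1$, we get $\varphi^{g^2}=\varphi$. Since $[G:K]$ is odd, $\varphi^g=\varphi$. Hence $\chi_D$, and therefore $\chi_{G^2}$, is multiplicity-free.
\end{proof}

We also need a form of Gallagher's theorem.

\begin{lemma}\label{tensor}
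Let $M\unlhd U$, let $\Psi$ be a character of $U$, and let $\mathcal Y\subseteq\Irr(M)$ be $U$-stable. Suppose that $\mu\mapsto\mu\Psi_M$ is an injection $\mathcal Y\to\Irr(M)$. Then $\xi\mapsto\xi\Psi$ is a bijection from the irreducible characters of $U$ above $\mathcal Y$ onto those above $\mathcal Y\Psi_M$.
\end{lemma}

\begin{proof}
For $\mu\in\mathcal Y$, the characters $\mu$ and $\mu\Psi_M$ have the same inertia group $T$. By \cite[Theorem 6.16]{Isaacs}, multiplication by $\Psi_T$ is a bijection $\Irr(T|\mu)\to\Irr(T|\mu\Psi_M)$. Now use the Clifford correspondence and the identity $(\beta\Psi_T)^U=\beta^U\Psi$.
\end{proof}

\section{Solvability of $\bO^{p'}(G)$}

We use Theorem~\ref{thmD} and the following companion to it. Both are proved in Section~\ref{simple}, independently of the other results of Sections 3--5.

\begin{theorem}\label{aux}
Let $S$ be a non-abelian simple group.
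\begin{enumerate}[\rm(i)]
\item Some $\psi\in\Irr(S)$ with $\psi(1)\geq4$ has a strongly real extension to $\Aut(S)$.
\item If $p\nmid|S|$, then some $\RR$-extendible $\theta\in\Irr(S)$ satisfies $p\nmid|I_{\Aut(S)}(\theta)|$.
\end{enumerate}
\end{theorem}

The division into cases in the next proof, including the use of \cite{CD}, follows \cite{Tiep,HT2}.

\begin{proposition}\label{exist}
Let $p$ be any prime. If $\bO^{p'}(G)$ is not solvable, then $G$ has a good character $\chi$ such that $G/\Ker(\chi)$ is not solvable.
\end{proposition}

\begin{proof}
Passing to a quotient, we may assume that $\bO^{p'}(G)$ contains a non-abelian minimal normal subgroup $N=S^k$ of $G$. Then $\bO^{p'}(G)\not\leq\bC_G(N)$, so $p$ divides $[G:\bC_G(N)]$. After factoring out $\bC_G(N)$ we have
\[
N\leq G\leq\Aut(S)\wr\Sy_k\quad\text{and}\quad p\mid|G|.
\]
Since $N$ is perfect, $N\leq G^2$. By Lemma~\ref{source}, it suffices to find a non-principal $\mu\in\Irr(N)$ as in Lemma~\ref{wreath} such that $p$ divides $\mu(1)[G:I_G(\mu)]$.

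If $p\mid|S|$, take $\mu=\theta\times1_S\times\cdots\times1_S$ with $\theta$ from Theorem~\ref{thmD}. So assume that $p\nmid|S|$, and let $B:=G\cap\Aut(S)^k$.

Suppose that $p\mid|B|$. As $G$ is transitive on the factors, the first projection of $B$ has order divisible by $p$. Take $\mu=\theta\times1_S\times\cdots\times1_S$ with $\theta$ from Theorem~\ref{aux}(ii). The $B$-orbit of $\mu$ has length divisible by $p$, and so does its $G$-orbit, because $B\unlhd G$.

Finally, suppose that $p\mid[G:B]$. By \cite[Lemma 8]{CD}, there are disjoint subsets $\Omega_1,\Omega_2$ of $\{1,\ldots,k\}$ such that the subgroup of $G$ stabilizing both has index divisible by $p$. Theorem~\ref{thmD} gives an $\RR$-extendible $\alpha\in\Irr(S)$ of even degree. Since $|S|=\sum_\theta\theta(1)^2$ is even and non-real characters come in pairs, there is also a non-principal real $\beta\in\Irr(S)$ of odd degree. It is $\RR$-extendible by \eqref{odd}. Let $\mu$ have components $\alpha$ on $\Omega_1$, $\beta$ on $\Omega_2$, and $1_S$ elsewhere. Then $I_G(\mu)$ stabilizes both subsets, so $p\mid[G:I_G(\mu)]$.
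\end{proof}

We can now prove the solvability assertions of Theorem~\ref{thmA}.

\begin{theorem}\label{solv}
Suppose that $p\geq5$ and $\acd_{p,\star}(G)<(p+1)/2$, or that $p=3$ and $\acd_{3,\star}(G)<7/3$. Then $\bO^{p'}(G)$ is solvable.
\end{theorem}

\begin{proof}
Suppose not, and take $\chi$ from Proposition~\ref{exist}. For $p\geq5$ this contradicts Lemma~\ref{count}(iii). For $p=3$ it suffices to show that
\[
\sum_{\xi\in X}\Bigl(\xi(1)-\frac73\Bigr)\geq\frac43|L|.
\]
All terms are positive. In the notation of Lemma~\ref{count}(i), the orbit $L\chi$ contributes $(\eta(1)-7/(3t))|L|$. As $3\mid\eta(1)$, this is enough unless $t=1$ and $\chi(1)=3$, when the contribution is $2|L|/3$.

In that case $G/\Ker(\chi)$ is a non-solvable subgroup of $\mathrm O_3(\RR)$, so it is $\Al_5$ or $\Al_5\times C_2$. A Galois conjugate of $\chi$ then differs from $\chi$ on a $5$-element. It lies in a second $L$-orbit, which contributes another $2|L|/3$.
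\end{proof}

\section{Normality and structure of Sylow $p$-subgroups}

In view of Lemma~\ref{count}(iii) and Theorem~\ref{solv}, the next result completes the proof of Theorem~\ref{thmA}.

\begin{theorem}
Let $p$ be odd, and suppose that $G$ has no good character. Then $K=\bO^{2'}(G)$ has a normal Sylow $p$-subgroup $Q$, and $Q'\leq\bZ(K)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{oddindex} we may assume that $G=K$. Thus every nontrivial quotient of $G$ has even order. Let $Q$ be a Sylow $p$-subgroup of $G$.

\smallskip
(i) We prove that $Q\unlhd G$ by induction on $|G|$. Suppose that this fails. By Proposition~\ref{exist}, the nontrivial group $\bO^{p'}(G)$ is solvable. So $G$ has a minimal normal subgroup $V$ that is an elementary abelian $r$-group. By induction $VQ\unlhd G$, whence $r\neq p$ and $Q$ does not centralize $V$. As $\bC_V(Q)=V\cap\bZ(VQ)$ is normal in $G$, it is trivial. Thus $V=[V,Q]\leq G^2$, and the Frattini argument gives $G=V\rtimes H$ with $H=\bN_G(Q)$. No non-principal $\lambda\in\Irr(V)$ is fixed by $Q$. Since $VQ\unlhd G$, it follows that $p\mid[G:I_G(\lambda)]$ for all such $\lambda$.

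We can choose $\lambda\neq1_V$ that is $H$-conjugate to $\bar\lambda$. This is clear for $r=2$. For odd $r$, an involution of $G/\bC_G(V)$ has the eigenvalue $-1$ on $\Irr(V)$. Let $\hat\lambda$ be the extension of $\lambda$ to $VI_H(\lambda)$ that is trivial on $I_H(\lambda)$, and let $\chi:=\hat\lambda^G$. Then $\chi$ is real-valued and $[\chi_H,1_H]=1$. So $\chi$ occurs once in a permutation character and is therefore strongly real. By Lemma~\ref{source} it is good, a contradiction.

\smallskip
(ii) Now $Q\unlhd G$. Suppose that $Q'\not\leq\bZ(G)$. Then some $2$-element $t\in G$ induces an automorphism of order $2$ on $Q'$, and so it inverts some $1\neq y\in Q'$. The permutation $\sigma:x\mapsto(x^t)^{-1}$ of $Q$ has $2$-power order. Hence every $\sigma$-stable coset of $Q'$ contains a fixed point, and so a $\sigma$-stable conjugacy class of $Q$. The coset $Q'$ contains at least two such classes, those of $1$ and $y$. Brauer's permutation lemma, applied to $Q$ and to $Q/Q'$, now gives a non-linear $\theta\in\Irr(Q)$ with $\theta^t=\bar\theta$. Note that $\bar\theta\neq\theta$, as $|Q|$ is odd.

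Let $I:=I_G(\theta)$, and let $\hat\theta$ be the unique extension of $\theta$ to $I$ whose determinant has $p$-power order \cite[Corollary 8.16]{Isaacs}. By uniqueness, $\hat\theta^t$ is the complex conjugate of $\hat\theta$. The subgroup $I$ has index $2$ in $J:=I\langle t\rangle$, and $\xi:=\hat\theta^J$ is irreducible and real-valued. Moreover,
\[
(\det\xi)(t)=(-1)^{\theta(1)}(\det\hat\theta)(t^2)=-1.
\]
A symplectic representation has trivial determinant, so $\xi$ is strongly real. Hence so is $\xi^G=\hat\theta^G$. As $p\mid\theta(1)$ and $Q\leq G^2$, this character is good by Lemma~\ref{source}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thmA}. Assume (iii). A real-valued irreducible character is trivial on the central subgroup $P'$ of odd order, so its degree divides $[G:P]$ by \cite[Theorem 6.15]{Isaacs}.
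\end{proof}

\section{Non-abelian composition factors}

Fix a non-abelian chief factor $M/N=T_1\times\cdots\times T_k$ of $G$, with each $T_i$ isomorphic to the simple group $S$. Put $m:=m(S)$, and fix $\psi\in\Irr(S)$ as in Theorem~\ref{aux}(i). Let $M_i$ be the preimage of $T_i$ in $M$. Let $\psi_i\in\Irr(M/N)$ have component $\psi$ at $T_i$ and trivial components elsewhere, and write $\psi_J:=\prod_{i\in J}\psi_i$.

For $\mu\in\Irr(M)$, define two disjoint subsets of $\{1,\ldots,k\}$:
\begin{itemize}
\item $i\in A(\mu)$ if the irreducible constituents of $\mu_{M_i}$ restrict irreducibly to $N$;
\item $i\in B(\mu)$ if they have the form $\alpha\cdot(\psi_i)_{M_i}$, where $\alpha\in\Irr(M_i)$ restricts irreducibly to $N$.
\end{itemize}
These constituents are $M$-conjugate, so it is enough to test one of them. We call $(A(\mu),B(\mu))$ the \emph{type} of $\mu$. It is compatible with conjugation by $G$ and is unchanged by complex conjugation.

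\begin{lemma}\label{ratio}
If $\mu\in\Irr(M)$ lies above $\lambda\in\Irr(N)$, then $\mu(1)/\lambda(1)\geq m^{k-|A(\mu)|}$.
\end{lemma}

\begin{proof}
Let $H:=I_M(\lambda)/N$ and $C:=\{i\mid T_i\leq H\}$. Write $\mu(1)/\lambda(1)=e\,[M/N:H]$. Replace $(I_M(\lambda),N,\lambda)$ by an isomorphic character triple with central normal subgroup \cite[Theorem 11.28]{Isaacs}. The Clifford correspondent of $\mu$ becomes a character of degree $e$ of a central extension of $H$. The preimages of the perfect groups $T_i$, $i\in C$, commute with one another in this extension. An irreducible constituent on their product is therefore a tensor product. Its $i$th factor is linear only if $i\in A(\mu)$, and otherwise it has degree at least $m$. Hence $e\geq m^{|C|-|A(\mu)|}$, and it remains to prove that $[M/N:H]\geq m^{k-|C|}$.

Let $J$ be the set of $i$ such that $H$ projects onto $T_i$. The projection of $H$ to $\prod_{i\in J}T_i$ is a direct product of, say, $l$ full diagonal subgroups, whose supports partition $J$. Suppose that $\{i\}$ is one of the supports. Then $H$ has $l$ composition factors isomorphic to $S$, while its projection $H/(H\cap T_i)$ away from the $i$th coordinate has only $l-1$. So $i\in C$. It follows that $|J|-l\geq(|J|-|C|)/2$. Proper subgroups of $S$ have index greater than $m$, and $|S|>m^2$. Therefore
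\[
[M/N:H]\geq|S|^{|J|-l}m^{k-|J|}\geq m^{k-|C|}.\qedhere
\]
\end{proof}

For $\chi\in\Irr(G)$, put $d(\chi):=\mu(1)/\lambda(1)$, where $\mu$ and $\lambda$ are irreducible constituents of $\chi_M$ and $\chi_N$. The involution constructed next interchanges the two halves of the type.

\begin{proposition}\label{swap}
There is a permutation $\chi\mapsto\chi^\dagger$ of $\Irr(G)$, with $\chi^{\dagger\dagger}=\chi$, such that the following hold for every $\chi$.
\begin{enumerate}[\rm(i)]
\item $\chi$ and $\chi^\dagger$ have the same Frobenius--Schur indicator.
\item If $M\leq D\unlhd G$ and $\chi_D$ is multiplicity-free, then so is $(\chi^\dagger)_D$.
\item There are integers $a,b\geq0$ and $c\geq1$, with $a+b\leq k$, such that
\begin{align*}
\chi(1)&=c\,\psi(1)^b,& d(\chi)&\geq\psi(1)^bm^{k-a-b},\\
\chi^\dagger(1)&=c\,\psi(1)^a,& d(\chi^\dagger)&\geq\psi(1)^am^{k-a-b}.
\end{align*}
\end{enumerate}
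\end{proposition}

\begin{proof}
Suppose that $\alpha\in\Irr(M_i)$ restricts irreducibly to $N$. By Gallagher's theorem, $\alpha\cdot(\psi_i)_{M_i}$ is irreducible. It determines $\alpha_N$, and hence $\alpha$, because $T_i$ is perfect. By Lemma~\ref{tensor}, multiplication by $\psi_i$ is a bijection from $\{\mu\mid i\in A(\mu)\}$ onto $\{\mu\mid i\in B(\mu)\}$. It does not change the irreducible constituents on $M_j$ for $j\neq i$. Hence, for disjoint $A$ and $B$, multiplication by $\psi_B$ is a bijection from the characters of type $(A\cup B,\emptyset)$ onto those of type $(A,B)$.

By Lemma~\ref{wreath}, each $\psi_J$ has a strongly real extension $\Psi_J$ to the stabilizer of $J$ in $G$. Choose these for representatives of the $G$-orbits of subsets, and define the others by conjugation. We use the same symbols for their restrictions.

Let $\chi$ lie above a character of $M$ of type $(A,B)$, and let $U$ be the subgroup of $G$ stabilizing both $A$ and $B$. It contains the inertia group of every character of type $(A,B)$ or $(B,A)$. By Clifford theory, induction is a bijection from the irreducible characters of $U$ above type $(A,B)$ onto those of $G$ above this type. Its inverse takes the part of the restriction to $U$ that lies above this type. Together with Lemma~\ref{tensor}, this shows that
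\[
\chi=(\xi\Psi_B)^G
\]
for a unique $\xi\in\Irr(U)$ above type $(A\cup B,\emptyset)$. Define
\[
\chi^\dagger:=(\xi\Psi_A)^G.
\]
By the same reasoning, $\chi^\dagger$ is irreducible and lies above type $(B,A)$. Replacing $(A,B)$ by a $G$-conjugate does not change $\chi^\dagger$, and clearly $\chi^{\dagger\dagger}=\chi$.

By uniqueness, $\chi$ is real-valued if and only if $\xi$ is. In that case an invariant symmetric or alternating form for $\xi$ yields a form of the same kind for $(\xi\Psi_B)^G$. So $\chi$, and likewise $\chi^\dagger$, has the same indicator as $\xi$. This proves (i).

For (ii), let $\xi_0$ be an irreducible constituent of $\xi_{U\cap D}$, of multiplicity $e$. The bijections above are equally valid in $D$. Hence $\eta:=(\xi_0\Psi_B)^D$ is irreducible, and
\[
[\chi_D,\eta]=[\chi_{U\cap D},\xi_0\Psi_B]=[(\xi\Psi_B)_{U\cap D},\xi_0\Psi_B]=e.
\]
Similarly, $(\xi_0\Psi_A)^D$ is an irreducible constituent of $(\chi^\dagger)_D$ of multiplicity $e$. Now (ii) follows from Clifford's theorem.

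For (iii), take $a=|A|$, $b=|B|$ and $c=[G:U]\xi(1)$. If $\mu_0$ is an irreducible constituent of $\xi_M$, then $\chi$ lies above $\mu_0\psi_B$ and $\chi^\dagger$ lies above $\mu_0\psi_A$. Apply Lemma~\ref{ratio} to $\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $W:=w(S_1)\cdots w(S_n)$. Let $Y$ be either $X$ or the set of good characters of $G$. By Proposition~\ref{exist}, $Y$ is non-empty. Choose a chief series of $G$ through $G^2$, and let $M/N\cong S^k$ be one of its non-abelian factors. Then $M\leq G^2$.

With the notation above, $\psi(1)\geq\max\{4,m\}=w(S)^2$ and $m\geq w(S)$. So Proposition~\ref{swap}(iii) gives
\[
d(\chi)\,d(\chi^\dagger)\geq w(S)^{2k}\qquad\text{for all }\chi\in\Irr(G).
\]
Let $\chi\in Y$. If $a>0$, then $p\mid c\,\psi(1)^b$ implies $p\mid c\,\psi(1)^a$, and so $\chi^\dagger\in Y$ by parts (i) and (ii) of that proposition. Hence, if $\chi^\dagger\notin Y$, then $a=0$ and $d(\chi)\geq w(S)^k$. The remaining members of $Y$ are permuted by $\dagger$. It follows that the geometric mean of $d$ over $Y$ is at least $w(S)^k$.

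Let $\eta_\chi$ denote an irreducible constituent of $\chi_{G^2}$. Its degree is at least the product of the numbers $d(\chi)$ over all non-abelian factors of the series. So the geometric mean of $\eta_\chi(1)$ over $Y$ is at least $W$.

For $Y=X$, the inequality of arithmetic and geometric means gives $\Sigma\geq W|X|$. The other choice of $Y$ gives a good $\chi$ with $\eta_\chi(1)\geq W$, and so $\Sigma\geq W|L|$ by Lemma~\ref{count}(i). Now Lemma~\ref{count}(ii) yields $\acd_{p,\star}(G)\geq(W+1)/2$.

Thus $n$ and all $m(S_i)$ are bounded in terms of $\acd_{p,\star}(G)$. By Jordan's theorem, so are all $|S_i|$. The quotient of $G$ by its solvable radical embeds in the automorphism group of a direct product of some of the $S_i$, which gives the last assertion.
\end{proof}

\section{Proof of Theorems~\ref{thmD} and \ref{aux}}\label{simple}

By \cite[Theorem 2.1]{HT1}, every non-abelian simple group has an $\RR$-extendible character of even degree at least $4$. This proves Theorem~\ref{thmD} for $p=2$, and Theorem~\ref{aux}(i) when $\Out(S)=1$. From now on $p$ is odd.

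\subsection{Alternating and sporadic groups}\label{small}
If $S$ is sporadic with $\Out(S)=1$, then Theorem~\ref{thmD} only asks for a strongly real irreducible character of degree divisible by $p$. Such a character exists by \cite{Tiep}, and can also be found in \cite{Atlas}.

For the other sporadic groups, the Tits group, and $\Al_6$, the table lists the degrees of two real-valued irreducible characters \cite{Atlas}.
\[
\begin{array}{l|l@{\qquad}l|l}
\Al_6&9,\ 5& He&17493,\ 20825\\
M_{12}&45,\ 99& Suz&1001,\ 10725\\
M_{22}&21,\ 55& O'N&58653,\ 32395\\
J_2&63,\ 175& Fi_{22}&1001,\ 10725\\
J_3&1615,\ 1215& Fi_{24}'&8671,\ 35873145\\
HS&175,\ 231& HN&9405,\ 133\\
McL&231,\ 9625& {}^2F_4(2)'&325,\ 675
\end{array}
\]
The degrees are odd, and every odd prime divisor of $|S|$ divides one of them. The first character is the only one of its degree, so it is $\Aut(S)$-invariant. Thus \eqref{odd} gives Theorems~\ref{thmD} and \ref{aux}(i). The same argument applies to $\Al_5$, with degrees $5$ and $3$.

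Let $S=\Al_n$ with $n\geq7$. The character of $\Sy_n=\Aut(S)$ labeled by a partition that is not self-conjugate is strongly real and is irreducible on $S$. The partition $(n-1,1)$ gives Theorem~\ref{aux}(i).

Let $p\leq n$, and let $b$ be the remainder of $n$ modulo $p$. If $b=0$, use $(n-2,2)$, of degree $n(n-3)/2$. If $b>0$, the degree $\binom{n-1}{b}$ of $(n-b,1^b)$ is divisible by $p$. This partition is self-conjugate only if $n=2b+1$, which forces $n=2p-1$ and $p\geq5$. In that case use $((3p-3)/2,(p-1)/2,1)$. It is not self-conjugate and has no hook length divisible by $p$, so its degree is divisible by $p$.

\subsection{Regular characters of groups of Lie type}
Let $S$ be of Lie type in characteristic $r$, and not among the groups of \S\ref{small}. We regard $\PSL_3(2)$, $\PSp_4(3)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(7)$, $\PSU_4(2)$, $\PSU_3(3)$ and $\PSL_2(8)$. Then $S=[G,G]$ with $G=\GC^F$, where $\GC$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $q=r^f$ be the usual field parameter; for Suzuki and Ree groups, $q$ is the order of the field. The dual group $\GC^*$ is simply connected, and we write $G^*=\GC^{*F^*}$.

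By \cite[\S1.15 and \S2.5]{GLS}, we have $\Aut(S)=G\rtimes E$, where $E$ is the group of field and graph automorphisms. Its elements are induced by endomorphisms of $\GC$ commuting with $F$. These endomorphisms, and $F$ itself, stabilize a maximal torus $\mathcal T$ and act on the simple root subgroups by rules of the form
\begin{equation}\label{pin}
x_\alpha(c)\mapsto x_{\alpha'}(c^{\,r^{j(\alpha)}}),
\end{equation}
where $\alpha\mapsto\alpha'$ is a permutation of the simple roots.

Let $U$ be the group of $F$-fixed points in the product of the positive root subgroups. Choose one root from each $F$-orbit $\omega$ of simple roots. The coordinate at this root is a homomorphism $c_\omega$ from $U$ onto the additive group of a finite field $\FF_\omega$. Put
\[
\tau(u):=\exp\Bigl(\frac{2\pi\sqrt{-1}}{r}\sum_\omega\mathrm{Tr}_{\FF_\omega/\FF_r}\,c_\omega(u)\Bigr).
\]
By \eqref{pin}, this linear character is independent of the chosen roots and is $E$-invariant. The induced character $\Gamma:=\tau^G$ is the Gelfand--Graev character, which is multiplicity-free \cite[Theorem 8.1.3]{Carter}.

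The next proof combines two known ideas. Prasad \cite{Prasad} used a torus element inverting $\tau$ to compute indicators in $G$, and Sp\"ath \cite{Spath} used $\Gamma$ to extend characters to field and graph automorphisms. For linear and unitary groups extended by the transpose-inverse automorphism, see also \cite{GV}.

\begin{proposition}\label{GG}
Every real-valued irreducible constituent $\rho$ of $\Gamma$ has a strongly real extension to $I_{\Aut(S)}(\rho)$.
\end{proposition}

\begin{proof}
Write $I:=I_{\Aut(S)}(\rho)=G\rtimes E_0$. Extend $\tau$ to the linear character $\hat\tau$ of $UE_0$ that is trivial on $E_0$. Then $\hat\Gamma:=\hat\tau^I$ extends $\Gamma$.

We claim that $\hat\Gamma$ is strongly real. If $r=2$, then $\hat\tau$ is already real. Let $r$ be odd. Since $\GC$ is adjoint, there is a unique $t\in\mathcal T$ with $\alpha(t)=-1$ for all simple roots $\alpha$. By uniqueness and \eqref{pin}, $t$ is an involution fixed by $F$ and by $E$. It normalizes $UE_0$ and inverts $\hat\tau$. So $\hat\tau$ induces to $UE_0\langle t\rangle$ a character of degree $2$ of a dihedral quotient of order $2r$. This character is strongly real, and inducing it to $I$ proves the claim.

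Since $[\Gamma,\rho]=1$, exactly one irreducible constituent $\hat\rho$ of $\hat\Gamma$ lies above $\rho$. It extends $\rho$ and has multiplicity one. It is real-valued by uniqueness. A real-valued irreducible character of odd multiplicity in a real representation is strongly real, so we are done.
\end{proof}

By \cite[Theorem 10.7 and \S11]{DL} or \cite[Chapter 8]{Carter}, $\Gamma$ has exactly one irreducible constituent $\rho_s$ in each Lusztig series, where $s$ runs over the semisimple classes of $G^*$. Its degree is
\[
\rho_s(1)=\iota(s)\,|\bC_{G^*}(s)|_r,\qquad\text{where }\iota(s):=[G^*:\bC_{G^*}(s)]_{r'}.
\]
The linear characters $\hat z$ of $G/S$ are indexed by the elements $z\in\bZ(G^*)$. Complex conjugation, multiplication by $\hat z$, and $E$ all fix $\Gamma$. Their known actions on Lusztig series (see \cite[Proposition 13.30]{DM} and \cite[Proposition 7.2]{Taylor}) therefore give
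\[
\overline{\rho_s}=\rho_{s^{-1}},\qquad \hat z\rho_s=\rho_{sz},\qquad\rho_s\circ\sigma=\rho_{\sigma^*(s)}\quad(\sigma\in E),
\]
where $\sigma^*$ is the automorphism of $G^*$ dual to $\sigma$.

Call a semisimple element $s\in G^*$ \emph{admissible} if it is real in $G^*$ and its $\Aut(G^*)$-orbit contains no element $sz$ with $1\neq z\in\bZ(G^*)$. The second condition holds whenever the order of $s$ is coprime to $|\bZ(G^*)|$. Centralizers of semisimple elements of $\GC^*$ are connected, so reality can be tested in $\GC^*$. In particular, all semisimple elements are real if the Weyl group contains $-1$.

\begin{lemma}\label{adm}
If $s$ is admissible, then $\theta_s:=(\rho_s)_S$ is irreducible and $\RR$-extendible, and $I_{\Aut(S)}(\theta_s)=I_{\Aut(S)}(\rho_s)$.
\end{lemma}

\begin{proof}
We have $[\theta_s,\theta_s]=\sum_z[\hat z\rho_s,\rho_s]=1$. If $\sigma\in E$ fixes $\theta_s$, then $\rho_{\sigma^*(s)}=\rho_{sz}$ for some $z$, by Gallagher's theorem. Admissibility forces $z=1$. So the inertia groups agree, and Proposition~\ref{GG} applies.
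\end{proof}

For $s=1$ we recover the strongly real extension of the Steinberg character to $\Aut(S)$, known from \cite{Feit}. This proves Theorem~\ref{aux}(i), and Theorem~\ref{thmD} for $p=r$. Now let $p\neq r$ be an odd prime divisor of $|S|$. With one exception, treated directly, we will find an admissible $s$ such that $p\mid\iota(s)$. This divisibility holds in particular if $p\nmid|\bC_{G^*}(s)|$.

For $x\geq2$ and $e\geq3$, or for $x\leq-2$ and even $e\geq4$, let $\ell(x,e)$ denote a prime modulo which $x$ has order $e$. By \cite{Zs} it exists unless $(x,e)=(2,6)$, and we put $\ell(2,6):=9$. In all cases $\ell(x,e)$ is odd and coprime to $x-1$. If $e$ is even, then $x^{e/2}\equiv-1\pmod{\ell(x,e)}$.

\subsection{Theorem~\ref{thmD} for classical groups}

\subsubsection{Linear and unitary groups}
Let $G^*=\SL_n^\eps(q)$, where $\eps=1$ in the linear case and $\eps=-1$ in the unitary case, and put $x:=\eps q$. Semisimple classes correspond to multisets of $n$ eigenvalues that have product $1$ and are stable under $\zeta\mapsto\zeta^x$. An automorphism of $G^*$ raises all eigenvalues to a power $\pm r^j$. We may compute $\iota(s)$ in $\GL_n^\eps(q)$, whose order has $r'$-part $\prod_{i=1}^n|x^i-1|$. For $\zeta$ of order $q\pm1$, let $s(\zeta)$ have eigenvalues $\zeta,\zeta^{-1},1,\ldots,1$. This element is real.

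\smallskip
A) Let $n=2$, so that $q\geq7$ and $q\neq9$. If $\zeta$ has order $q\pm1$, then $\iota(s(\zeta))=q\mp1$, and $p$ divides one of these two numbers. For even $q$ the center is trivial. For odd $q$ and $0\leq j<f$ we have $r^j+1<(q-1)/2$, and so $\zeta^{r^j}\neq-\zeta^{\pm1}$. Hence both elements are admissible.

\smallskip
B) Let $n=3$, so that $q\geq3$. Then $p$ divides $x^3-1$ or $x+1$.

If $\zeta$ has order $|x+1|$, then the order of $s(\zeta)$ is coprime to $|\bZ(G^*)|=\gcd(3,x-1)$. Also $\iota(s(\zeta))=|x^3-1|$, except that $\iota(s(\zeta))=7$ when $x=-3$. This covers all odd $p$ dividing $x^3-1$.

If $p\mid x+1$, then $q\geq4$, and we take $\zeta$ of order $|x-1|$. Then $\iota(s(\zeta))=|(x+1)(x^2+x+1)|$. For central $z\neq1$, the element $s(\zeta)z$ has the eigenvalue $1$ only if $\zeta$ has order $3$. So $s(\zeta)$ is admissible unless $x=4$. The exception is $S=\PSL_3(4)$ with $p=5$. This group has a rational irreducible character of degree $35$ \cite{Atlas}, and \eqref{odd} applies.

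\smallskip
C) Let $n\geq4$, and let $e\in\{n-1,n\}$ be even. For $\zeta$ of order $\ell(x,e)$, let $s$ have the eigenvalues $\zeta^{x^i}$, $0\leq i<e$, together with $1$ if $n$ is odd. This element is real, of order coprime to $|\bZ(G^*)|$. Its centralizer in $\GL_n^\eps(q)$ has order $(x^e-1)|x-1|^{n-e}$. So $\iota(s)$ is divisible by $x^i-1$ for $1\leq i\leq n-2$.

If $p$ divides none of these numbers, take instead $s(\zeta)$ with $\zeta$ of order $q+1$. It is admissible, because $1$ is its only repeated eigenvalue. Its centralizer in $\GL_n^\eps(q)$ is the product of $\GL_{n-2}^\eps(q)$ and a torus of order dividing $(q^2-1)^2$, and so it is a $p'$-group.

\subsubsection{Symplectic and orthogonal groups}
Let $\GC^*$ have type $B_n$ or $C_n$ with $n\geq2$, or type $D_n$ with $n\geq4$, excluding ${}^3D_4$. Here $\bZ(G^*)$ is a $2$-group. Elements of odd order of an orthogonal group lift uniquely to elements of odd order of the spin group, and the odd part of the centralizer order is unchanged. So we can work on the natural module. For even $q$ we identify $B_n(q)$ with $\Sp_{2n}(q)$.

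Let $2\leq j\leq n$, with $j<n$ in type $D_n$. Let $s_j$ have order $\ell(q,2j)$, act irreducibly on a non-degenerate subspace of dimension $2j$, and act trivially on its orthogonal complement. Up to a power of $2$, its centralizer has order $q^j+1$ times the order of the isometry group of that complement. In types $B_n$ and $C_n$ the Weyl group contains $-1$. In type $D_n$ the element $s_j$ has the eigenvalue $1$, so it is inverted by an even number of sign changes. Hence $s_j$ is admissible.

In types $B_n$ and $C_n$, we are done with $s_n$ if $p\mid q^{2i}-1$ for some $1\leq i<n$. Suppose otherwise. If $n\geq3$, then $\bC_{G^*}(s_2)$ is a $p'$-group. If $n=2$, then $q\geq4$, and $q^2-1$ has an odd prime divisor. An element of that order in $\Sp_2(q)<\Sp_4(q)=G^*$ is admissible, and its centralizer has order $(q\pm1)q(q^2-1)$, which is coprime to $p$.

In type $D_n$ with sign $\eps$, the centralizer of $s_{n-1}$ has order $(q^{n-1}+1)(q+\eps)$, while
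\[
|G^*|_{r'}=(q^n-\eps)\prod_{i=1}^{n-1}(q^{2i}-1).
\]
As $n\geq4$, we are done with $s_{n-1}$ if $p\mid q^{2i}-1$ for some $1\leq i\leq n-2$. Otherwise $\bC_{G^*}(s_2)$ is a $p'$-group.

\subsection{Theorem~\ref{thmD} for exceptional groups}
Write $\Phi_e$ for the value at $q$ of the $e$th cyclotomic polynomial.

In types ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$, ${}^3D_4$, $F_4$ and $E_8$, the center of $G^*$ is trivial and the Weyl group of $\GC^*$ contains $-1$. So all semisimple elements are admissible. Each of these groups has a maximal torus $T$ that is a Hall subgroup and is the centralizer of each of its nontrivial elements \cite{Williams,Kondratev}. In the seven types one may take $|T|$ to be, respectively,
\[
q+\sqrt{2q}+1,\quad q+\sqrt{3q}+1,\quad q^2+\sqrt{2q^3}+q+\sqrt{2q}+1,
\]
one of $\Phi_3,\Phi_6$ that is coprime to $3$, and $\Phi_{12}$, $\Phi_{12}$, $\Phi_{24}$. If $p\nmid|T|$, take $1\neq s\in T$. If $p\mid|T|$, take $s$ of prime order not dividing $r|T|$. In both cases $\bC_{G^*}(s)$ is a $p'$-group.

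In type $E_6^\eps$, take $s_1,s_2\in F_4(q)<G^*$ of orders $\ell(q,12)$ and $\ell(q,8)$. In type $E_7$, take $s_1,s_2$ of orders $\ell(q,18)$ and $\ell(q,14)$. These elements are real and have order coprime to $6$, so they are admissible. They are regular, with centralizers of orders
\[
\Phi_{12}\cdot(q^2+\eps q+1),\ \ \Phi_8\cdot(q^2-1)\quad\text{in type }E_6^\eps,\qquad
\Phi_{18}\Phi_2,\ \ \Phi_{14}\Phi_2\quad\text{in type }E_7;
\]
see \cite[Lemma 2.3]{MoT}. If $p$ divides both centralizer orders, then it divides $q^2-1$, which divides $\iota(s_1)$. This completes the proof of Theorem~\ref{thmD}.\qed

\subsection{Proof of Theorem~\ref{aux}(ii)}
We may assume that $p$ divides $|\Aut(S)|$ but not $|S|$, so that $S$ is of Lie type. Let $\phi\in E$ be the standard field automorphism given by $c\mapsto c^r$. By \cite[Theorem 2.5.12]{GLS}, $G\langle\phi\rangle$ is normal in $\Aut(S)$, and all prime divisors of $[G:S]$, of $[\Aut(S):G\langle\phi\rangle]$ and of $|\phi|/f$ divide $|S|$. Thus $p\mid f$. We have $f\neq6$, since $p=3$ occurs only for Suzuki groups, where $f$ is odd.

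Hence $\ell:=\ell(r,f)$ is a prime, and $\ell>f\geq p$. It does not divide $|\bZ(G^*)|$. Indeed, $|\bZ(G^*)|\leq4$ outside type $A$, and for $\SL_n^\eps(q)$ the condition $p\nmid|S|$ forces $n<p$ by Fermat's little theorem. Since $\ell\mid q-1$, there is a real element $s\in G^*$ of order $\ell$: take it in a subgroup $\SL_2(q)$, or in a maximally split torus for a Suzuki or Ree group. So $s$ is admissible, and $\theta_s$ is $\RR$-extendible.

Suppose that $\phi^j$ fixes $\theta_s$. By Lemma~\ref{adm} it fixes $\rho_s$. The dual of $\phi$ acts as the $r$th power map on a maximal torus of $\GC^*$, so it sends every semisimple element to a conjugate of its $r$th power. Hence $s$ and $s^{r^j}$ are conjugate in $G^*$. The order $f/\gcd(f,j)$ of $r^j$ modulo $\ell$ therefore divides $|G^*|=|G|$, which is coprime to $p$. So $\phi^j$ is a $p'$-element. As $G\leq I_{\Aut(S)}(\theta_s)$, we conclude that $p\nmid|I_{\Aut(S)}(\theta_s)|$.\qed

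\subsection{Final remarks}
Real characters cannot be replaced by rational ones in Theorems~\ref{thmA} and \ref{thmD}. The only rational irreducible characters of $\PSL_2(27)$ have degrees $1$ and $27$, so both statements would fail for $p=7$.

The hypothesis $G=\bO^{2'}(G)$ is needed in Corollary~\ref{corB}, as groups of odd order show. For arbitrary $G$ the conclusions of Theorem~\ref{thmA} do not imply its hypothesis: $\Al_4$ satisfies all three for $p=3$, and $\acd_{3,\star}(\Al_4)=2$. We do not know whether, for odd $p$, the value $\acd_{p,\star}(G)$ can lie strictly between $1$ and $(p+1)/2$.

\end{document}
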